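\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,textwidth=16cm,textheight=23cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\PG}{PG}

\title[Glynn's bound for maximal partial spreads]
{A linear improvement of Glynn's bound for maximal partial spreads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glynn proved in 1982 that a maximal partial line spread of $\PG(3,q)$ has at least $2q$ lines. We prove that it has more than $(2+c)q$ lines whenever $q$ is large and coprime to $6$, where $c>0$ is an absolute constant. We obtain the same improvement of the Bruen--Rothschild bound for blocking sets of Miquelian inversive planes. Both results follow from a theorem on triple points in arrangements of about $2q$ lines of $\PG(2,q)$.
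\end{abstract}

\maketitle

\section{Introduction}

A maximal partial spread meets two competing requirements: its lines avoid one another, but together they meet every other line. The $q+1$ lines of a plane pencil already satisfy the second requirement. The problem is to decide how many more lines are forced by the first.

Throughout, $q$ is a power of a prime $p$. A \emph{partial spread} of $\PG(3,q)$ is a set of pairwise skew lines. It is \emph{maximal} if no line is skew to all its members. Under the Klein correspondence, maximal partial spreads are the maximal partial ovoids of the quadric $Q^+(5,q)$.

Bruen \cite{Bruen} obtained a lower bound of about $q+\sqrt q$ for the size of a maximal partial spread, and Glynn \cite{Glynn} raised it to $2q$. De Boeck \cite{DeBoeck} extended Glynn's method to higher dimensions. G\'acs and Sz\H{o}nyi \cite{GS} constructed examples with $O(q\log q)$ lines, and computer searches are reported in \cite{IR}. To our knowledge, it has remained open whether the coefficient $2$ can be improved. See \cite{SV} for a recent account of the bounds for maximal partial ovoids.

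The same coefficient occurs for inversive planes. The \emph{Miquelian inversive plane} of order $q$ consists of the points of an elliptic quadric of $\PG(3,q)$, with the nontangent plane sections as \emph{circles}. A \emph{blocking set} is a set of points meeting every circle. Bruen and Rothschild \cite{BR} showed that a blocking set has at least $2q$ points when $q\ge4$. Examples with $O(q\log q)$ points exist; see \cite[Section~4]{BHZ}.

We improve both lower bounds by a term linear in $q$ in every characteristic $p\ge5$.

\begin{theorem}\label{Tm_main}
There is a constant $c>0$ such that the following hold for every sufficiently large prime power $q$ coprime to $6$.
\begin{enumerate}
\item[(a)] If a partial spread of $\PG(3,q)$ has at most $(2+c)q$ lines, then at least $cq^4$ lines are skew to all its members. Consequently, every maximal partial spread has more than $(2+c)q$ lines.
\item[(b)] Every set of at most $(2+c)q$ points of the Miquelian inversive plane of order $q$ misses at least $cq^3$ circles. Consequently, every blocking set has more than $(2+c)q$ points.
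\end{enumerate}
\end{theorem}

The proof uses compactness and gives no numerical value of $c$. It does not cover characteristics two and three.

Theorem~\ref{Tm_main} is deduced in Section~\ref{Sec_moments} from a planar statement. A \emph{triple point} of a set of lines is a point on exactly three of them.

\begin{theorem}\label{Tm_plane}
There is a constant $\varepsilon>0$ such that the following holds for every sufficiently large prime power $q$ coprime to $6$. Let $\mathcal L$ be a set of $n$ lines of $\PG(2,q)$, where $q\le n\le(2+\varepsilon)q$. Then there are at least $\varepsilon q^2$ pairs $(z,\ell)$ such that $z\in\ell\in\mathcal L$ and $z$ is not a triple point.
\end{theorem}

A set with no such pair is dual to a maximal arc of degree three. For the nonexistence of these arcs see \cite{Thas}, and for maximal arcs of any degree in odd order see \cite{BBM}. Theorem~\ref{Tm_plane} tolerates a positive proportion of exceptional incidences, including incidences at points on more than three lines. Our application needs both features.

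To prove Theorem~\ref{Tm_plane}, we assign a rational function of small degree to each line, and call the resulting family balanced if its three values at almost every triple point sum to zero. A computation in the style of Segre's lemma of tangents \cite{Segre} gives two balanced families. A dimension count then produces balanced families that satisfy a quadratic equation, and this equation forces them to be algebraic functions of the point. Differentiating them, we express the product of the lines locally as a difference of two squares, in a way that is incompatible with the triple points.

Several of the tools are borrowed. Exceptional points are removed by an error-locating polynomial, as in Berlekamp--Welch decoding. The derivation $\theta$ in Section~\ref{Sec_derivatives} is the one underlying the St\"ohr--Voloch bound \cite{StV}. The sampling in Lemma~\ref{L:independent} is a variant of the degree reduction of Guth and Katz \cite{GK}. The passage from finite configurations to generic points, and the stabiliser argument in Lemma~\ref{L:stabiliser}, are standard in model theory; see \cite{BB,Ziegler}.

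Section~\ref{Sec_balanced} introduces balanced families, and Section~\ref{Sec_quadratic} finds the quadratic equation. Section~\ref{Sec_algebraic} proves that its solutions are algebraic. Section~\ref{Sec_derivatives} completes the proof of Theorem~\ref{Tm_plane}.

\section{Intersection numbers and reduction to the plane}\label{Sec_moments}

Glynn's proof sums $(i-1)(i-3)(i-4)$ over the intersection numbers $i$ of a partial spread. We sum $(i-1)(i-4)^2$ instead, which identifies the case of near equality. The counts are Glynn's. We write them as factorial moments, as in \cite[proof of Theorem~4.3]{DS}, where intersecting lines are also allowed. Put $(a)_j=a(a-1)\cdots(a-j+1)$.

\begin{proof}[Proof of Theorem~\ref{Tm_main}, assuming Theorem~\ref{Tm_plane}]
We may assume that $\varepsilon\le1$. Put $c=\varepsilon/200$, and let $S$ be the given partial spread or point set, with $|S|=k=\lambda q$ and $\lambda\le2+c$.

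In case (a), put $N=q^4$, let $u$ range over the lines not in $S$, and let $i(u)$ be the number of members of $S$ meeting $u$. In case (b), put $N=q^3$, let $u$ range over the circles, and let $i(u)=|u\cap S|$. Write $S_j=\sum_u(i(u))_j$.

One, two or three pairwise skew lines are all met by $q(q+1)^2$, $(q+1)^2$ or $q+1$ other lines, respectively. One, two or three points lie on $q(q+1)$, $q+1$ or $1$ common circles, respectively. In both cases, therefore,
\[
S_j=\lambda^jN+O(N/q),\qquad 0\le j\le3.
\]
Let $N_0$ be the number of $u$ with $i(u)=0$, and suppose that $N_0<cN$. The identity $(i-1)(i-4)^2=(i)_3-6(i)_2+16i-16$ gives
\[
\sum_{i(u)\ge1}(i(u)-1)(i(u)-4)^2
=(\lambda-2)\bigl((\lambda-2)^2+4\bigr)N+16N_0+O(N/q).
\]
The left side is nonnegative, so $\lambda>3/2$ for large $q$. The right side is at most $22cN$. Since $i\le5(i-4)^2$ for every positive integer $i\ne4$, we obtain
\[
\sum_{i(u)\ne4}i(u)(i(u)-1)\le110cN.
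\]
Average over the $k(q+1)$ points covered by $S$ in case (a), and over the $k$ points of $S$ in case (b). Each $u$ contains $i(u)$ of these points, so one of them, say $P$, satisfies
\begin{equation}\label{For_local}
\sum_{u\ni P,\ i(u)\ne4}(i(u)-1)\le110cq^2<\varepsilon q^2.
\end{equation}

In case (a), project from $P$. The $k-1$ members of $S$ not containing $P$ become distinct lines of $\PG(2,q)$, because no two are coplanar. A line $u\notin S$ through $P$ becomes a point on exactly $i(u)-1$ of them, and the member of $S$ through $P$ becomes a point on none. Thus \eqref{For_local} contradicts Theorem~\ref{Tm_plane}.

In case (b), projection from $P$ maps $S\setminus\{P\}$ injectively into $\PG(2,q)$. The plane of a circle $u$ through $P$ becomes a line containing $i(u)-1$ of the images, and the tangent plane becomes a line containing none. This contradicts the dual of Theorem~\ref{Tm_plane}.
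\end{proof}

\section{Small polynomials and balanced families}\label{Sec_balanced}

For the rest of the paper, suppose that Theorem~\ref{Tm_plane} is false. Choose counterexamples indexed by $\nu=1,2,\dots$, with $q\to\infty$ and $\varepsilon\to0$. After passing to a subsequence, we may assume that $p\ge5$ is constant or that $p\to\infty$.

Fix a nonprincipal ultrafilter on the indices. All objects below depend on $\nu$, which we suppress. An assertion is understood to hold for a set of indices in the ultrafilter, and all limits and $o(\cdot)$ estimates are taken along it. A number is \emph{fixed} if it does not depend on $\nu$. \emph{Almost all} lines means all but $o(q)$ lines of $\mathcal L$. For points, incidences, and pairs or concurrent triples of lines, it means all but $o(q^2)$.

If there are $\tau$ triple points, then $3\tau=n(q+1)-o(q^2)$ and $3\tau\le\binom n2$. Since $n\ge q$, it follows that $n=2q+o(q)$ and that almost all pairs of lines meet in a triple point. By Markov's inequality, almost all lines contain only $o(q)$ points that are not triple points, with a uniform bound. Call these lines \emph{regular}.

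About one third of the points lie on no line of $\mathcal L$. Take one of them as the vertical point at infinity. The lines then have affine equations $\ell_i=0$, where $\ell_i=y-m_ix-b_i$. We use $x$ as the coordinate on each line, and put
\[
R=\prod_{i=1}^n\ell_i,\qquad X=x^q-x,\qquad Y=y^q-y.
\]
Notice that $Y=m_iX$ on $\ell_i$. Let $T\subseteq\F_q^2$ be the set of affine triple points, and let $Z\subseteq\F_q^2$ be the set of points on no line. Then
\[
|T|=\tfrac23q^2+o(q^2),\qquad |Z|=\tfrac13q^2+o(q^2).
\]

A polynomial in $\F_q[x,y]$ is \emph{small} if its degree is $o(q)$. A nonzero small polynomial is nonzero at almost all points, and its restriction to almost every line is nonzero. Conversely, any $o(q^2)$ homogeneous linear conditions are satisfied by some nonzero small polynomial.

The quotients of small polynomials form a field $\K$. It has characteristic $p$ if $p$ is constant, and characteristic zero otherwise. For $j=0,1,2$, let $\PP_j$ be the $\K$-space of quotients $F/E$, where $F$ is a polynomial of degree at most $jq+o(q)$ and $E\ne0$ is small. Thus $\PP_0=\K$. Subscripts $x$ and $y$ denote partial derivatives.

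\begin{lemma}\label{L:division}
Let $F\in\PP_j$, where $j\in\{1,2\}$.
\begin{enumerate}
\item[(a)] If $F$ vanishes at almost all points of $\F_q^2$, then $F=XA+YB$ with $A,B\in\PP_{j-1}$. Moreover, $A=-F_x$ and $B=-F_y$ at almost all points.
\item[(b)] If $F$ vanishes identically on almost all lines, then $F=0$ when $j=1$, and $F\in\K R$ when $j=2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For some small $E\ne0$, the product $EF$ is a polynomial vanishing on all of $\F_q^2$. Division by $X$ and $Y$ leaves a remainder of degree less than $q$ in each variable, which must be zero. The quotients have degree at most $\deg(EF)-q$. The second assertion follows from $X_x=Y_y=-1$.

(b) Multiply the numerator of $F$ by the $o(q)$ exceptional factors $\ell_i$. The result is divisible by $R$, which has degree $2q+o(q)$.
\end{proof}

Let $\A$ be the ring of families $g=(g_1,\dots,g_n)$ of elements of $\F_q(x)$ whose numerators and denominators have degree $o(q)$, uniformly in $i$. Two families are identified if they agree on almost all lines. We regard $g_i$ as a function on $\ell_i$. The slopes form a family $m\in\A$, and restriction to the lines embeds $\K$ in $\A$. Write $g'$ for the componentwise derivative, so that
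\begin{equation}\label{For_chain}
a'=a_x+ma_y\qquad(a\in\K).
\end{equation}
We call $g\in\A$ \emph{balanced} if
\[
\sum_{\ell_i\ni z}g_i(z)=0\quad\text{for almost all }z\in T.
\]
The balanced families form a $\K$-space $\B$. For $F\in\PP_j$ and $f\in\A$, write $F\sim X^jf$ if $F|_{\ell_i}=X^jf_i$ for almost all $i$.

Every $g\in\A$ becomes a family of polynomials after multiplication by a suitable small $E\ne0$. Indeed, divisibility of $E|_{\ell_i}$ by the denominator of $g_i$, for all $i$, amounts to $o(q^2)$ linear conditions.

\begin{lemma}\label{L:Segre}
The functions
\[
h_i=X^2\Big/\prod_{j\ne i}\ell_j|_{\ell_i}
\]
define a unit $h$ of $\A$. Both $h$ and $mh$ are balanced.
\end{lemma}
\begin{proof}
The numerator and denominator have degree at most $2q+o(q)$, and both have a double zero at every point of $T$ on $\ell_i$. On a regular line, their degrees after cancellation are therefore $o(q)$.

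Let $z\in T$ lie on $\ell_i,\ell_j,\ell_k$, and let $w$ be the value at $z$ of the product of the other $n-3$ linear factors of $R$. Then
\[
h_i(z)=\frac1{w(m_i-m_j)(m_i-m_k)},
\]
and similarly for $j$ and $k$. These three values sum to zero, and so do their products with the corresponding slopes.
\end{proof}

Let $\V$ be the space of elements of $\PP_1$ that vanish at almost all points of $T$.

\begin{lemma}\label{L:correspondence}
For each $v\in\V$ there is $g\in\B$ with $v\sim Xg/h$. The map $v\mapsto g$ is a $\K$-linear isomorphism from $\V$ onto $\B$.
\end{lemma}
\begin{proof}
After multiplication by a nonzero small polynomial, we may assume that $v$ is a polynomial vanishing on $\F_q^2\setminus Z$. Then $v|_{\ell_i}=Xf_i$, where $f_i$ is a polynomial of degree $o(q)$. Differentiation along $\ell_i$ gives
\begin{equation}\label{For_gradient}
f_i(z)=-v_x(z)-m_iv_y(z)\qquad(z\in\ell_i\cap\F_q^2).
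\end{equation}
Hence $g=hf$ is balanced by Lemma~\ref{L:Segre}. The map is injective by Lemma~\ref{L:division}(b).

Conversely, let $g\in\B$. After multiplication by a nonzero small polynomial, we may assume that all $g_i$ are polynomials and that $\sum_{\ell_i\ni z}g_i(z)=0$ for every $z\in\F_q^2$. Then $\sum_ig_i(x)/\ell_i$ vanishes identically on each vertical line $x=a$ with $a\in\F_q$. Thus
\[
v=\frac RX\sum_i\frac{g_i(x)}{\ell_i}
\]
is a polynomial of degree at most $q+o(q)$. It satisfies $v\sim Xg/h$, and so it belongs to $\V$.
\end{proof}

\section{A quadratic equation for balanced families}\label{Sec_quadratic}

Consider the $\K$-space
\[
\Q=\{g\in\B:\ g=hg^{(1)}+mhg^{(2)}\text{ for some }g^{(1)},g^{(2)}\in\B\}.
\]
We find elements of $\Q$ by counting dimensions over $\F_q$.

Choose a small $E\ne0$ vanishing on $\F_q^2\setminus(T\cup Z)$, and put $e=\max\{1,\deg E\}$. For $d\ge0$, let $V_d$ be the $\F_q$-space of polynomials of degree at most $q+d$ that vanish on $\F_q^2\setminus Z$. Let $W_d$ be the space of their restrictions to $Z$. For $v\in V_d$, write $v|_{\ell_i}=Xf_i$ with $\deg f_i\le d$, and put
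\[
\sigma_v=\sum_i\frac{f_i(x)}{\ell_i}.
\]

\begin{lemma}\label{L:operator}
If $v\in V_d$ and $a$ is a polynomial of degree at most $d$, then the restriction of $E^2(\sigma_v-a)$ to $Z$ belongs to $W_{d+2e}$.
\end{lemma}
\begin{proof}
Write $\partial_1=\partial_x$ and $\partial_2=\partial_y$. The operators
\[
D_1=3\partial_x-R_x/R,\qquad D_2=3\partial_y-R_y/R
\]
commute. Put
\begin{align*}
v_1&=D_1v-Y\sigma_v=3v_x-\sum_i\frac{Yf_i-m_iv}{\ell_i},\\
v_2&=D_2v+X\sigma_v=3v_y+\sum_i\frac{Xf_i-v}{\ell_i}.
\end{align*}
Each numerator is divisible by its denominator, so $v_1$ and $v_2$ are polynomials of degree at most $q+d$.

Let $z\in T$. The summands with $z\notin\ell_i$ vanish at $z$. Each of the other three takes the value of the $y$-derivative of its numerator. By \eqref{For_gradient}, this value is $v_x(z)$ in the first sum. It is $-v_y(z)$ in the second. Hence $v_1$ and $v_2$ vanish on $T$, and $Ev_1,Ev_2\in V_{d+e}$. Since $X$ and $Y$ vanish on $Z$, we have shown that
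\begin{equation}\label{For_D}
(ED_jv)|_Z\in W_{d+e}\qquad(d\ge0,\ v\in V_d,\ j=1,2).
\end{equation}

Apply \eqref{For_D} to $Ev_k$. The identity
\[
E^2D_jv_k=ED_j(Ev_k)-3(\partial_jE)Ev_k
\]
shows that $(E^2D_jv_k)|_Z\in W_{d+2e}$. On the other hand,
\[
D_1v_2-D_2v_1=D_1(X\sigma_v)+D_2(Y\sigma_v),
\]
and the right side equals $-6\sigma_v$ on $Z$. Thus $(E^2\sigma_v)|_Z\in W_{d+2e}$. Finally, \eqref{For_D} applied to $aEY\in V_{d+e}$ gives $(-3E^2a)|_Z\in W_{d+2e}$.
\end{proof}

\begin{proposition}\label{Pr_quadratic}
We have $\dim_\K\Q\ge2$.
\end{proposition}
\begin{proof}
\emph{Step 1.} Put $d_0=\lceil q^{3/4}e^{1/4}\rceil=o(q)$. The spaces $W_d$ increase with $d$ and have dimension at most $q^2$. Hence one of the numbers $d=d_0,d_0+2e,\dots$ not exceeding $2d_0$ satisfies
\[
\dim W_{d+2e}-\dim W_d\le2eq^2/d_0=o(d^2).
\]
Take this $d$, and put $N=\binom{d+2}2$. The polynomials $aX+bY$ with $\deg a,\deg b\le d$ form a subspace of $V_d$ of dimension $2N$, and they vanish on $Z$. Thus $\dim V_d\ge\dim W_d+2N$.

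By Lemma~\ref{L:operator}, the linear map $(v,a)\mapsto E^2(\sigma_v-a)|_Z$ has a kernel of dimension at least $3N-o(d^2)$. If $(0,a)$ is in the kernel, then the small polynomial $Ea$ vanishes on $Z$, so $a=0$. The first coordinates of the kernel therefore form a space $U\subseteq V_d$ with
\[
\dim U\ge(3/2-o(1))d^2.
\]

\emph{Step 2.} Let $(v,a)$ be in the kernel, and write $v\sim Xf$. The polynomial $F=R(\sigma_v-a)\in\PP_2$ vanishes at almost all points of $Z$, and to order at least two at every point of $T$. By Lemma~\ref{L:division}(a), we have $F=XA+YB$ with $A,B\in\V$. Let $g^{(1)},g^{(2)}\in\B$ correspond to $A,B$. Since $F\sim X^2f/h$, restriction to the lines gives $f=g^{(1)}+mg^{(2)}$. Hence the balanced family $hf$ corresponding to $v$ lies in $\Q$.

\emph{Step 3.} By Lemma~\ref{L:correspondence}, it remains to find two elements of $U$ that are independent over $\K$. A nonzero element of $U$ vanishes identically on at most $q+d$ lines. Choose $0\ne v_0\in U$ and a set $I$ of $k=\lfloor5d/4\rfloor$ regular lines on which $v_0$ does not vanish identically. Since $k(d+1)<\dim U$, there is $0\ne v\in U$ with $f_i=0$ on all lines of $I$.

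Suppose that $bv=av_0$ for coprime nonzero small polynomials $a,b$. Each $\ell_i\in I$ divides $a$, so it does not divide $b$. At most $k^2=o(kq)$ incidences with lines of $I$ occur at points on more than one of them. Hence there are $(1-o(1))kq$ points $z\in T$ that lie on exactly one line of $I$ and satisfy $b(z)\ne0$.

Let $\ell_j$ be either of the other two lines through such a point $z$. Restricting $bv=av_0$ to $\ell_j$ and dividing by $X$, we obtain $f_j(z)=0$. Each line $\ell_j$ occurs in this way at most $k$ times, and at most $d$ times unless $f_j=0$. Therefore
\[
(2-o(1))kq\le nd+(q+d)(k-d)=(1+o(1))(k+d)q.
\]
This contradicts $k=\lfloor5d/4\rfloor$.
\end{proof}

\section{Generic triples and algebraic families}\label{Sec_algebraic}

We show that every $g\in\Q$ is algebraic over $\K$. Consider the five balanced families $h,mh,g^{(1)},g^{(2)},g$. Multiply the first four by a suitable nonzero small polynomial and the last by its square. This does not affect whether $g$ is algebraic. We obtain a vector $\xi$ of five balanced families of polynomials, whose last coordinate we again call $g$. It satisfies $\Psi(\xi)=0$, where
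\[
\Psi(w)=w_5-w_1w_3-w_2w_4.
\]

Let $\Omega$ be the set of ordered triples $(i_1,i_2,i_3)$ of distinct lines through a common point $z\in T$. Any two entries determine the triple. Let $t_1,t_2,t_3$ be vectors of five variables each. A polynomial in $\K[t_1,t_2,t_3]$, which by definition has fixed degree, gives a function on almost all of $\Omega$: evaluate its coefficients at $z$ and substitute $t_j=\xi_{i_j}(z)$.

Call $\Gamma\subseteq\Omega$ \emph{large} if its size is not $o(q^2)$. Let $I(\Gamma)$ be the ideal of polynomials vanishing on almost all of $\Gamma$. Call a large set $\Gamma$ \emph{pure} if every polynomial outside $I(\Gamma)$ is nonzero on almost all of $\Gamma$. Every large set contains a pure set. Indeed, the polynomial ring is Noetherian, so we may take a large subset whose ideal is maximal among those of the large subsets.

Let $\Gamma$ be pure. Then $I(\Gamma)$ is prime. Let $\LL$ be the fraction field of the quotient ring, and let $u_j\in\LL^5$ be the image of $t_j$. We have
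\[
u_1+u_2+u_3=0,\qquad\Psi(u_1)=\Psi(u_2)=\Psi(u_3)=0.
\]
Write $\mu$ and $\kappa_j$ for the transcendence degrees of $\LL$ and $\K(u_j)$ over $\K$.

\begin{lemma}\label{L:independent}
We have $\mu=\kappa_1+\kappa_2=\kappa_1+\kappa_3=\kappa_2+\kappa_3$.
\end{lemma}
\begin{proof}
By symmetry, it suffices to prove the first equality. Since $\LL=\K(u_1,u_2)$, we have $\mu\le\kappa_1+\kappa_2$. Suppose that the inequality is strict. View $\Gamma$ as a set of cells $(i_1,i_2)$ in an $n\times n$ array, and fix $\delta>0$ with $|\Gamma|\ge2\delta n^2$.

Let $r,r_1,r_2$ be the dimensions of the spans in $\LL$ of the monomials of degree at most $N$, taken over $\K,\K(u_1),\K(u_2)$, respectively. These are affine Hilbert functions, and they grow like $N^\mu$, $N^{\mu-\kappa_1}$ and $N^{\mu-\kappa_2}$. We may therefore fix $N$ such that
\begin{equation}\label{For_Hilbert}
r>54r_1r_2/\delta.
\end{equation}
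Choose monomials $M_1,\dots,M_r$ forming a basis of the first span, and monomials $\widetilde M_1,\dots,\widetilde M_{r_1}$ forming a basis of the second. Clearing denominators gives
\[
\Delta M_a\equiv\sum_{b=1}^{r_1}C_{ab}\widetilde M_b\pmod{I(\Gamma)},\qquad1\le a\le r.
\]
Here $\Delta\notin I(\Gamma)$, and $\Delta$ and the $C_{ab}$ are polynomials in $t_1$ whose coefficients are small polynomials. There are analogous relations for $t_2$. Delete $o(q^2)$ cells so that all these relations hold, and both denominators are nonzero, at every remaining cell. At least $\delta n^2$ cells remain.

On row $i$, each $C_{ab}$ becomes a polynomial in the coordinate $x$ on $\ell_i$. Choose a positive integer $d=o(q)$ bounding all these degrees, and also the corresponding degrees for the columns. Consider the functions
\[
\Phi=\sum_{a=1}^rP_a(x,y)M_a,\qquad P_a\in\F_q[x,y],\quad\deg P_a\le d.
\]
The tuples $(P_a)$ form an $\F_q$-space of dimension at least $rd^2/2$, and evaluation at a cell is a linear functional on this space. On one row, $\Phi$ is determined by the $r_1$ polynomials $\sum_aP_aC_{ab}$ in $x$, each of degree at most $2d$. Thus the functionals in a row span a space of dimension at most $A=3r_1d$. Likewise, those in a column span a space of dimension at most $B=3r_2d$.

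Put $k=\lceil2B/\delta\rceil$, and choose $k+1$ rows independently and uniformly. In a given column, at most $B$ of the chosen rows supply a functional outside the span of those supplied by the other $k$. By symmetry, the last row does so with probability at most $B/(k+1)$. Averaging, we find $k$ rows whose functionals span those of all but at most $n^2B/(k+1)\le\delta n^2/2$ cells of $\Gamma$.

Vanishing on these rows imposes at most $kA\le27r_1r_2d^2/\delta$ conditions. By \eqref{For_Hilbert}, some nonzero tuple $(P_a)$ satisfies them. The corresponding $\Phi$ vanishes on a large subset of $\Gamma$, so $\Phi\in I(\Gamma)$ by purity. This contradicts the independence of $M_1,\dots,M_r$ over $\K$.
\end{proof}

\begin{lemma}\label{L:stabiliser}
The last coordinate of $u_1$ is algebraic over $\K$.
\end{lemma}
\begin{proof}
Let $\overline\K$ be the algebraic closure of $\K$ in an algebraic closure of $\LL$. Let $U_j$ be the irreducible affine variety over $\overline\K$ with generic point $u_j$. By Lemma~\ref{L:independent}, the three varieties have the same dimension, and $(u_1,u_2)$ is a generic point of $U_1\times U_2$. Hence $U_1+U_2\subseteq-U_3$. Comparing dimensions, we obtain
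\[
a+U_2=-U_3=U_1+b\qquad(a\in U_1,\ b\in U_2).
\]
If $\eta$ is the difference of two points of $U_1$, it follows that the translations by $\pm\eta$ preserve all three varieties.

For $w\in U_1\cup U_2\cup U_3$, the equation $\Psi(w+\eta)-\Psi(w-\eta)=0$ now gives
\[
\eta_5=w_1\eta_3+w_3\eta_1+w_2\eta_4+w_4\eta_2.
\]
Adding these equations for $w=a$, $w=b$ and $w=-a-b$, we get $3\eta_5=0$. Thus the last coordinate is constant on $U_1$.
\end{proof}

\begin{proposition}\label{Pr_algebraic}
For every $g\in\Q$ there is a nonzero $P\in\K[t]$ such that $P(g)=0$ in $\A$.
\end{proposition}
\begin{proof}
Normalise $g$ as above. For a nonzero $P\in\K[t]$ with small polynomial coefficients, let $J_P$ be the set of lines on which $P(g)$ vanishes identically. Then $J_{P_1P_2}=J_{P_1}\cup J_{P_2}$. Let $\rho$ be the supremum of the densities $\lim|J_P|/n$.

Suppose that $\rho<1$. By taking products, choose $P_1=1,P_2,P_3,\dots$ so that the sets $J_{P_k}$ are nested for every $\nu$ and their densities tend to $\rho$. For each $\nu$, take the largest $k\le\nu$ with $|J_{P_k}|\le(1+\rho)n/2$, and let $J$ be the complement of this $J_{P_k}$. Then $J$ has positive density, and it is disjoint from $J_{P_k}$ for every fixed $k$.

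The triples whose first line is in $J$ form a large set, which contains a pure set $\Gamma$. By Lemma~\ref{L:stabiliser}, there is a nonzero $P$ such that $P(g)_{i_1}(z)=0$ for almost all triples of $\Gamma$. The lines outside $J_P$ account for only $o(q^2)$ such triples, and each line accounts for at most $2q$. Hence $J_P\cap J$ has positive density. For large fixed $k$, the density of $J_{PP_k}$ then exceeds $\rho$, a contradiction.

Thus $\rho=1$, and we may choose $P$ with $|J_P|\ge3n/4$. Let $P^*$ be the characteristic polynomial of multiplication by $-t-\tilde t$ on $\K[t,\tilde t]/(P(t),P(\tilde t))$. Every regular line has at least $(1/2-o(1))q$ triple points whose other two lines belong to $J_P$. Since $g$ is balanced, the Cayley--Hamilton theorem shows that $P^*(g)$ vanishes at almost all these incidences. It therefore has at least $q/3$ zeros on almost every line, and so $P^*(g)=0$.
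\end{proof}

\section{Derivatives and triple points}\label{Sec_derivatives}

Put $\B_0=\B$, and define
\[
\B_{k+1}=\{g\in\B:\ g'\in\B_k+m\B_k\}.
\]
By induction and \eqref{For_chain}, these form a decreasing sequence of $\K$-spaces.

\begin{proposition}\label{Pr_jets}
We have $\dim_\K\B_3\ge2$.
\end{proposition}
\begin{proof}
Assume first that $p$ is constant. The families $h^p$ and $(mh)^p$ are balanced and have derivative zero, so they lie in every $\B_k$. They are independent over $\K$. Indeed, if $a+bm^p=0$ with $a,b\in\K$, then $a$ and $b$ vanish at almost all triple points, because concurrent lines have distinct slopes.

Now assume that $\K$ has characteristic zero, and let $g\in\Q$. The ring $\A$ is reduced. By Proposition~\ref{Pr_algebraic}, its subring $C=\K[g]$ is a finite product of finite separable extensions of $\K$. The derivations $\partial_x$ and $\partial_y$ extend uniquely from $\K$ to $C$. By \eqref{For_chain}, the map $b\mapsto b'-\partial_xb-m\partial_yb$ is a $\K$-linear derivation from $C$ to $\A$. It is zero by separability, so
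\[
b'=\partial_xb+m\partial_yb\qquad(b\in C).
\]

Evaluation on the three lines of a triple maps $C\otimes_\K C\otimes_\K C$ homomorphically to the ring of functions on $\Omega$, taken up to equality on almost all triples. The tensor product is a finite product of fields. The kernel is therefore generated by an idempotent, and is preserved by every derivation. An element $b\in C$ is balanced exactly when
\[
b\otimes1\otimes1+1\otimes b\otimes1+1\otimes1\otimes b
\]
lies in this kernel. Extending $\partial_x$ and $\partial_y$ to the tensor product by the Leibniz rule, we see that they preserve $C\cap\B$. By induction, $C\cap\B\subseteq\B_k$ for every $k$. Thus $\Q\subseteq\B_3$, and Proposition~\ref{Pr_quadratic} applies.
\end{proof}

Let $\theta=X\partial_x+Y\partial_y$. On each line of $\mathcal L$, this derivation restricts to $X\,d/dx$. Since $\theta\ell_i=\ell_i^q-\ell_i$, the function
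\[
s=3+\frac{\theta R}R=3+\sum_i(\ell_i^{q-1}-1)
\]
is a polynomial of degree less than $q$. It vanishes on $T$, and
\begin{equation}\label{For_s}
s=3,\qquad s_x=-R_x/R,\qquad s_y=-R_y/R\qquad\text{on }Z.
\end{equation}
For $g\in\B$, put $\varphi_g=v/R$, where $v\in\V$ corresponds to $g$ under Lemma~\ref{L:correspondence}.

\begin{lemma}\label{L:identity}
Let $g,g^{(1)},g^{(2)}\in\B$ satisfy $g'=g^{(1)}+mg^{(2)}$. Then
\[
\theta\varphi_g-2\varphi_g-X\varphi_{g^{(1)}}-Y\varphi_{g^{(2)}}\in\K.
\]
\end{lemma}
\begin{proof}
The restriction of $R/\ell_i$ to $\ell_i$ is $X^2/h_i$, and that of $\theta\ell_i/\ell_i$ is $-1$. Hence $s\sim-Xh'/h$. Let $v,v^{(1)},v^{(2)}\in\V$ correspond to the three families, and put $f=g/h$. Then
\[
R(\theta\varphi_g-2\varphi_g)=\theta v+v-sv\sim X^2(f'+fh'/h)=X^2g'/h.
\]
We also have $Xv^{(1)}+Yv^{(2)}\sim X^2g'/h$. Both functions lie in $\PP_2$, so their difference belongs to $\K R$ by Lemma~\ref{L:division}(b).
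\end{proof}

Call a rational function \emph{tame} if it agrees with some element of $\K$ at almost all points of $Z$. Sums and products of tame functions are tame.

\begin{lemma}\label{L:tame}
The polynomials $R$, $R_x$ and $R_y$ are tame.
\end{lemma}
\begin{proof}
We claim that, for $0\le k\le2$ and $g\in\B_{k+1}$, all partial derivatives of $\varphi_g$ of order at most $k$ are tame. Write $g'=g^{(1)}+mg^{(2)}$ with $g^{(1)},g^{(2)}\in\B_k$. Apply $\partial_x^a\partial_y^b$, where $a+b=k$, to the expression in Lemma~\ref{L:identity}. Since $X$ and $Y$ vanish on $Z$, we find that
\[
-(k+2)\partial_x^a\partial_y^b\varphi_g
+a\,\partial_x^{a-1}\partial_y^b\varphi_{g^{(1)}}
+b\,\partial_x^a\partial_y^{b-1}\varphi_{g^{(2)}}
\]
is tame, where terms with coefficient zero are omitted. As $p\ge5$, the number $k+2$ is invertible. The claim follows by induction.

By Proposition~\ref{Pr_jets}, we may choose two independent elements of $\B_3$. Their functions $\varphi$ are tame, so some nonzero $\K$-linear combination $g$ has $\varphi_g=0$ at almost all points of $Z$. The corresponding element of $\V$ vanishes at almost all points of $\F_q^2$. Lemma~\ref{L:division}(a) gives
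\[
\varphi=\varphi_g=(\alpha X+\beta Y)r,\qquad r=1/R,
\]
where $\alpha,\beta\in\K$ are not both zero. Assume that $\alpha\ne0$; the other case is symmetric. At almost all points of $Z$,
\[
\varphi_x=-\alpha r,\qquad\varphi_{xx}=-2(\alpha r)_x,\qquad
\varphi_{xy}=-(\alpha r)_y-(\beta r)_x.
\]
These equations show in turn that $r$, $r_x$ and $r_y$ are tame. Since $r$ has no zero on $Z$, its inverse $R$ is tame. So are $R_x=-R^2r_x$ and $R_y=-R^2r_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tm_plane}]
\emph{Step 1.} By Lemma~\ref{L:tame}, there is a nonzero $a\in\K$ with $aR=9$ at almost all points of $Z$. By \eqref{For_s}, the function $s^2-aR$ vanishes at these points, and its first partial derivatives are tame. Put
\[
t=s+a_1X+a_2Y,\qquad a_1,a_2\in\K.
\]
Replacing $s$ by $t$ changes these two derivatives on $Z$ by $-6a_1$ and $-6a_2$. We may therefore choose $a_1,a_2$ so that $t^2-aR\in\PP_2$ vanishes to order at least two at almost all points of $Z$. It also does so at almost all points of $T$. Two applications of Lemma~\ref{L:division}(a) give
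\[
t^2-aR=G(X,Y),
\]
where $G$ is a binary quadratic form over $\K$.

\emph{Step 2.} Expand this identity at a point $z\in T$, where $R$ vanishes to order three. For almost all such $z$, the quadratic terms show that the specialisation of $G$ at $z$ is the square of a linear form. The discriminant of $G$ thus vanishes at almost all points of $T$, so it is zero. Consequently,
\[
aR=t^2-\gamma L^2,\qquad L=\alpha X+\beta Y,
\]
for some $\gamma\in\K$ and small polynomials $\alpha,\beta$, not both zero. We have $\gamma\ne0$, because a square cannot vanish to order exactly three.

\emph{Step 3.} At almost every $z\in T$, both $a$ and $\gamma$ are regular and nonzero. In the ring of formal power series at $z$ over $\overline{\F}_q$, we can then write
\[
aR=(t-\sqrt\gamma L)(t+\sqrt\gamma L).
\]
Both factors vanish at $z$, so their orders are one and two. Their difference is $\pm2\sqrt\gamma L$. Hence the linear part of $L$ is a nonzero multiple of the linear part of the factor of order one. It therefore divides the cubic part of $R$, which is a multiple of the product of the three lines through $z$. Thus
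\[
\alpha(z)+m_i\beta(z)=0
\]
for one of these lines $\ell_i$.

\emph{Step 4.} Let $I$ be the set of lines $\ell_i$ on which $\alpha+m_i\beta$ vanishes identically. On every other line, this polynomial has $o(q)$ zeros. By Step~3, almost every point of $T$ lies on a line of $I$, so $|I|\ge(2/3-o(1))q$.

Almost all pairs of lines meet in $T$, and each point of $T$ accounts for three pairs. Hence at least $\frac13\binom{|I|}2-o(q^2)$ points lie on two lines of $I$. Both $\alpha$ and $\beta$ vanish at every such point. One of them is a nonzero small polynomial and has only $o(q^2)$ zeros, a contradiction.
\end{proof}

The hypothesis $p\ge5$ is used in Lemmas~\ref{L:operator}, \ref{L:stabiliser} and~\ref{L:tame}, and in the last proof. The reduction in Section~\ref{Sec_moments} holds in every characteristic, so a proof of Theorem~\ref{Tm_plane} for $p=2$ or $p=3$ would extend Theorem~\ref{Tm_main} to that characteristic. We do not determine whether the smallest maximal partial spreads have size $O(q)$.

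\end{document}
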